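\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hAsy}{\mathtt{hAsy}}
\newcommand{\asadj}{\dashv_{as}}
\newcommand{\bb}[1]{[[#1]]}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator*{\as}{as}
\DeclareMathOperator*{\cl}{cl}
\DeclareMathOperator*{\colim}{colim}
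\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Id}{Id}

\title{Nuclearity and asymptotic adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all separable $C^*$-algebras $D$ for which maximal tensoring with $D$ has a right asymptotic adjoint in the sense of Makeev. They are exactly those whose stabilization is shape equivalent to a nuclear $C^*$-algebra. The adjoint is an explicit asymptotic commutant. In particular, it exists for every separable nuclear $C^*$-algebra, and hence for every second countable locally compact space, with no assumption of scalability or bounded geometry. This gives a duality theorem for unsuspended $E$-theory. The full $C^*$-algebra of a free group of finite rank at least two has no such adjoint, although its suspension has one. For reduced $C^*$-algebras of cocompact lattices in $Sp(n,1)$, $n\geq2$, suspension does not help.
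\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

For a $C^*$-algebra $B$, put $\fT B=C_b([0,\infty),B)$, $\fT_0B=C_0([0,\infty),B)$ and $\fA B=\fT B/\fT_0B$. Homotopy classes of $*$-homomorphisms $A\to\fA^nB$ form a set $\bb{A,B}_n$, and the sets $\bb{A,B}=\colim_n\bb{A,B}_n$ are the morphism sets of a category $\hAsy$~\cite{GHT}. On separable algebras this is the asymptotic category of Connes and Higson~\cite{CH}. It becomes $E$-theory after the suspension $S$ and the stabilization $\K$ are applied: $E_0(A,B)=\bb{S\K A,S\K B}$. Before suspension it is a much finer theory. By a theorem of Dadarlat~\cite{Dad}, its isomorphism classes of separable algebras are the shape equivalence classes.

Let $\otimes$ denote the maximal tensor product. One would like an exponential law which turns morphisms out of $D\otimes A$ into morphisms out of $A$. Makeev~\cite{Mak1,Mak2} found the form that such a law can take. He calls an endofunctor $R$ of the category of $C^*$-algebras a \emph{right asymptotic adjoint} of $\fO_D=D\otimes-$ if, roughly, there are natural $*$-homomorphisms
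\[
B\to R(D\otimes B),\qquad D\otimes RB\to\fA\K B
\]
which satisfy the two triangle identities up to natural homotopy. The main theorem of~\cite{Mak2} provides such an adjoint for $D=C_0(\mathsf X,\mathsf X_0)$, where $(\mathsf X,\mathsf X_0)$ is a scalable pair of locally compact metric spaces of bounded coarse geometry. There the adjoint is a relative Roe functor, and the scaling enters both the counit and the homotopies.

In this paper we settle the existence problem for all separable $D$. Our main result (Theorem~\ref{thm:main}) is that
\begin{center}
\emph{$\fO_D$ has a right asymptotic adjoint if and only if\\ $\K D$ is shape equivalent to a separable nuclear $C^*$-algebra.}
\end{center}
For nuclear $D$ the adjoint is easy to describe. Choose a faithful representation $\pi$ of infinite multiplicity. Take the bounded paths in $\K B$ which asymptotically commute with $\pi(D)$, and divide by those which $\pi(D)$ asymptotically annihilates. We call the resulting functor $\fL$ a \emph{localization functor}. For separable $A$ and arbitrary $B$ we obtain a natural isomorphism
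\[
\bb{D\otimes A,\K B}\cong[A,\fL\K,B],
\]
whose right-hand side consists of classes of genuine $*$-homomorphisms $A\to\fL\K B$.

The converse rests on naturality. Two $*$-homomorphisms $D\to B$ give two projections in $RB$, and the counit turns their product into an intertwiner. In the universal case this is an approximate diagonal for an asymptotic morphism homotopic to the identity. We feed such morphisms into a shape system of $D$. This leaves the stable shape of the limit unchanged and makes the limit nuclear.

The construction has several predecessors. Localization algebras were introduced by Yu~\cite{Yu}. Dadarlat, Willett and Wu~\cite{DWW} defined them for noncommutative algebras and proved that their $K$-theory is $KK$-theory; see also~\cite{WY}. Division by the annihilator follows Kirchberg's treatment of central sequences~\cite{Kir}. The results of~\cite{DWW,WY} concern abelian groups and correspond to $A=\CC$. An asymptotic adjunction requires homotopies which are defined on the whole nonseparable algebra $\fL B$, are natural in $B$, and use no additive inverses. In the presentable version of $E$-theory, tensor functors have right adjoints for formal reasons (see~\cite{BD}), but these do not come with a strictly natural counit on $C^*$-algebras. Finally, our condition on $D$ is an unsuspended relative of Skandalis' $K$-nuclearity~\cite{Sk}. Shape domination by a nuclear algebra occurs as a hypothesis in~\cite{MT}; we show along the way that for stable algebras it implies shape equivalence with a nuclear algebra.

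Section~\ref{sec:good} collects what we need about good endofunctors and shape. Section~\ref{sec:loc} introduces localization functors. The main theorem and its applications occupy Section~\ref{sec:main}. A reparametrization result used there is proved in Section~\ref{sec:tech}, which depends only on the first two sections.

\section{Good endofunctors}\label{sec:good}

We fix a separable infinite-dimensional Hilbert space $H$ with a unit vector $e_0$, and write $\cK$ for its compact operators. Put $\K B=\cK\otimes B$ and $IB=C([0,1],B)$. Note that $\K B$ is a $B(H)$-bimodule, naturally in $B$. The transformation $\iota\colon\Id\Rightarrow\K$ is $b\mapsto e_0e_0^*\otimes b$, and $\alpha\colon\Id\Rightarrow\fA$ is the inclusion of constants. The class in $\fA B$ of a path $x$ is denoted by $\as_tx_t$. For a natural transformation $\gamma$, we write $\gamma B$ for its components and $F\gamma$, $\gamma F$ for its whiskerings. Juxtaposition denotes horizontal composition, and $\circ$ denotes vertical composition.

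\subsection{Asymptotic adjunction}

The notions in this subsection are due to Makeev~\cite{Mak1}; see also \cite[Section~1]{Mak2}. We write labelings on the right.

\begin{defn}
An endofunctor $F$ of the category of $C^*$-algebras is \emph{decent} if $F0=0$ and $F$ preserves every pullback in which one of the two maps is a split epimorphism. A \emph{labeling} of $F$ is a family of $*$-homomorphisms
\[
FB\otimes C\to F(B\otimes C),\qquad x\otimes c\mapsto x\cdot c,
\]
natural in $B$ and $C$, such that $(x\cdot c)\cdot c'=x\cdot(c\otimes c')$, and $x\cdot1=x$ for $C=\CC$. A \emph{good endofunctor} is a decent endofunctor with a labeling. A natural transformation is \emph{labeled} if it commutes with the operations $x\mapsto x\cdot c$.
\end{defn}

\begin{defn}
Let $F$ and $G$ be good. Two $*$-homomorphisms $A\to FB$ are \emph{$F$-homotopic} (written $\simeq_F$) if they are the evaluations at $0$ and $1$ of a $*$-homomorphism $A\to FIB$. The set of classes is $[A,F,B]$. Taking $A=\CC$, we also speak of $F$-homotopic projections. Two labeled transformations $F\Rightarrow G$ are \emph{homotopic} (written $\simeq$) if they are the evaluations of a labeled transformation $F\Rightarrow GI$.
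\end{defn}

We use the following facts from~\cite{Mak1}.
\begin{itemize}
\item The functors $\fT$, $\fA$ and $\fO_D$ (in particular $\K$ and $I$) are good, with labelings given by tensoring the coefficients with $c$. Composites of good endofunctors are good. The quotient of a good endofunctor by a good subfunctor consisting of ideals is good, with the induced labeling.
\item Both kinds of homotopy are equivalence relations. Homotopy of labeled transformations is compatible with vertical and horizontal composition. The labeling gives a transformation $IG\Rightarrow GI$ compatible with evaluations.
\end{itemize}

\begin{defn}
Good endofunctors $L$ and $R$ are \emph{asymptotically adjoint}, written $L\asadj R$, if there are labeled transformations $\eta\colon\Id\Rightarrow RL$ and $\varepsilon\colon LR\Rightarrow\fA\K$ with
\[
\varepsilon L\circ L\eta\simeq\alpha\iota L,\qquad R\varepsilon\circ\eta R\simeq R\alpha\iota.
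\]
\end{defn}

\begin{thm}[\cite{Mak1}]\label{thm:makeev}
If $\fO_D\asadj R$, then $\varphi\mapsto R\varphi\circ\eta A$ induces an isomorphism of monoids
$\bb{D\otimes A,\K B}\cong\colim_n[A,R\fA^n\K,B]$, natural in $A$ and $B$. The connecting maps of the colimit are induced by $R\alpha\fA^n\K$.
\end{thm}

\subsection{Tensor functors}

\begin{lem}\label{lem:yoneda}
Let $F$ be good. Taking the component at $\CC$ is a bijection from labeled transformations $\fO_D\Rightarrow F$ to $*$-homomorphisms $D\to F\CC$. Under it, homotopy corresponds to $F$-homotopy.
\end{lem}

\begin{proof}
The inverse sends $\varphi$ to $d\otimes b\mapsto\varphi(d)\cdot b$. For the second assertion, apply the first to $FI$.
\end{proof}

In particular, a unit $\eta\colon\Id\Rightarrow R\fO_D$ is the same as a projection $p\in RD$, with $\eta B(b)=p\cdot b$. Thus $\fO_D\asadj R$ if and only if there are a projection $p\in RD$ and a labeled $\varepsilon\colon\fO_DR\Rightarrow\fA\K$ such that:
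\begin{description}
\item[(T1)] the map $D\to\fA\K D$, $d\mapsto\varepsilon D(d\otimes p)$, is $\fA\K$-homotopic to $\alpha\iota D$;
\item[(T2)] the transformation $R\Rightarrow R\fA\K$ with components $x\mapsto R(\varepsilon B)(p\cdot x)$ is homotopic to $R\alpha\iota$.
\end{description}

\begin{lem}\label{lem:stab}
If $\fO_{\K D}\asadj R$, then $\fO_D\asadj R\K$.
\end{lem}

\begin{proof}
Put $L=\fO_D$, so that $\fO_{\K D}=\K L$. Let $\mu\colon\K\K\Rightarrow\K$ be induced by a unitary $H\otimes H\to H$. Any two isometries between separable infinite-dimensional Hilbert spaces are joined by a strongly continuous path of isometries. Hence $\mu\circ\iota\K\simeq\id$ and $\iota\K\simeq\K\iota$. Keep the unit $\eta\colon\Id\Rightarrow R\K L$, and set
\[
\zeta=\fA\mu\circ\varepsilon\K\colon\K LR\K\Rightarrow\fA\K,\qquad\varepsilon'=\zeta\circ\iota LR\K .
\]
Then
\[
\varepsilon'L\circ L\eta=\fA\mu L\circ(\varepsilon\K L\circ\K L\eta)\circ\iota L\simeq\fA\mu L\circ\alpha\iota\K L\circ\iota L\simeq\alpha\iota L.
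\]
Next, $\K\varepsilon'\simeq\K\zeta\circ\iota\K LR\K=\iota\fA\K\circ\zeta$, and $R\zeta\circ\eta R\K\simeq R(\fA\mu\circ\alpha\iota\K)\simeq R\alpha\K$. Therefore
\[
R\K\varepsilon'\circ\eta R\K\simeq R(\iota\fA\K\circ\alpha\K)=R(\K\alpha\K\circ\iota\K)\simeq R\K\alpha\iota.\qedhere
\]
\end{proof}

\subsection{Shape}

A $*$-homomorphism $\gamma\colon A\to A'$ of separable algebras is \emph{semiprojective} if, for all ideals $J_1\subset J_2\subset\cdots$ of a $C^*$-algebra $Z$ and every $\sigma\colon A'\to Z/\overline{\bigcup J_k}$, the map $\sigma\gamma$ lifts to some $Z/J_k$. We need four results.
\begin{description}
\item[(S1)] Every separable $D$ is the limit of a sequence of separable algebras $D_n$ with semiprojective connecting maps \cite[Theorem~4.3]{Bla}. The maps $D_n\to D$ are then semiprojective too.
\item[(S2)] Let $\gamma\colon A\to A'$ be semiprojective, let $C=\varinjlim C_m$, and let $\sigma\colon A'\to C$. For large $m$ there are $*$-homomorphisms $A\to C_m$ whose composites with $C_m\to C$ are homotopic to $\sigma\gamma$ and converge to it pointwise \cite[Theorem~3.1]{Bla}.
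\item[(S3)] With $\gamma$ and $C$ as in (S2), if $\sigma_0,\sigma_1\colon A'\to C_m$ become homotopic in $C$, then $\sigma_0\gamma$ and $\sigma_1\gamma$ become homotopic in $C_{m'}$ for large $m'$ \cite[Section~3]{Bla}.
\item[(S4)] Two sequences of separable algebras with the same terms and homotopic connecting maps have shape equivalent limits \cite[Theorem~4.8]{Bla}. Separable algebras are shape equivalent if and only if they are isomorphic in $\hAsy$ \cite[Theorem~3.9]{Dad}.
\end{description}

\section{Localization functors}\label{sec:loc}

In this section $N$ is a separable $C^*$-algebra and $\pi\colon N\to B(H)$ is a representation, possibly degenerate.

\subsection{Definition}

\begin{defn}
A \emph{gauge} on $N$ is an increasing sequence $\cF_0\subset\cF_1\subset\cdots$ of nonempty compact self-adjoint subsets of the unit ball whose union generates $N$. For real $s\geq0$, put $\cF_s=\cF_{\lfloor s\rfloor}$, and define seminorms on $\K B$ by
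\[
\delta_s(x)=\max_{a\in\cF_s}\norm{[\pi(a),x]},\qquad
\nu_s(x)=\max_{a\in\cF_s}\max\bigl(\norm{\pi(a)x},\norm{x\pi(a)}\bigr).
\]
Set
\[
\fP B=\{T\in\fT\K B\mid\delta_s(T_s)\to0\},\qquad\fP_0B=\{T\in\fT\K B\mid\nu_s(T_s)\to0\}.
\]
The \emph{localization functor} of $(\pi,\cF)$ is $\fL=\fP/\fP_0$. We write $\cl_sT_s$ for the class of $T$ in $\fL B$.
\end{defn}

For a constant gauge, these conditions say that $[\pi(a),T_s]\to0$, respectively that $\pi(a)T_s\to0$ and $T_s\pi(a)\to0$, for each $a\in N$. Non-constant gauges are needed only to treat non-nuclear algebras $D$.

\begin{prop}
$\fL$ is a good endofunctor.
\end{prop}

\begin{proof}
Clearly $\fP B$ is a $C^*$-algebra and $\fP_0B$ is a closed self-adjoint subspace of it. It is an ideal because $\nu_s(xy)\leq\delta_s(x)\norm y+\norm x\nu_s(y)$. Both $\fP$ and $\fP_0$ are subfunctors of $\fT\K$ which are preserved by its labeling.

For a pullback $B'=B_1\oplus_BB_2$, the norm of an element of $\K B'$ is the larger of the norms of its two components. So an element of $\fT\K B'$ lies in $\fP B'$ or $\fP_0B'$ exactly when both components satisfy the corresponding condition. Since $\fT\K$ is decent, so are $\fP$ and $\fP_0$. Hence their quotient is good.
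\end{proof}

\subsection{Evaluation and conjugation}

\begin{defn}
Let $Q\subset\fA N$ be the $C^*$-algebra generated by the classes of paths $x\in\fT N$ with $x_t\in\cF_t$ for all large $t$. Let $Q^I\subset\fA IN$ be generated by the classes of paths $x\in\fT IN$ with $x_t([0,1])\subset\cF_t$ for all large $t$.
\end{defn}

Both generating sets are self-adjoint. The algebra $Q$ contains the constants, and we write $j\colon N\to Q$ for their inclusion. Evaluation at the endpoints of $[0,1]$ gives $*$-homomorphisms $\partial_0,\partial_1\colon Q^I\to Q$.

\begin{lem}\label{lem:counit}
The formula $\as_tx_t\otimes\cl_tT_t\mapsto\as_t\pi(x_t)T_t$ defines labeled transformations
\[
\varepsilon^Q\colon\fO_Q\fL\Rightarrow\fA\K,\qquad\varepsilon^I\colon\fO_{Q^I}\fL\Rightarrow\fA\K I.
\]
\end{lem}

\begin{proof}
Through $\pi$, the algebra $\fA IN$ acts by multipliers on $\fA\K IB$. The generators of $Q^I$, and hence all its elements, commute with the image of $\fP B$ in $\fA\K IB$ and annihilate the image of $\fP_0B$. So the formula gives a $*$-homomorphism on the algebraic tensor product of $Q^I$ and $\fL B$. It extends to the maximal tensor product. The formula does not touch the coefficients from $B$, so it is natural and labeled. The same argument applies to $Q$.
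\end{proof}

In the next lemma, the seminorms on $\K(\K B)$ refer to the first copy of $H$.

\begin{lem}\label{lem:conj}
Let $V\colon H\to H\otimes H$ be a contraction such that
\[
\norm{(\pi(a)\otimes1)V-V\pi(a)}\leq c,\qquad\norm{\pi(a)(1-V^*V)}\leq c\qquad(a\in\cF_s).
\]
Then for contractions $x,y\in\K B$ we have
\begin{gather*}
\delta_s(VxV^*)\leq\delta_s(x)+2c,\qquad\nu_s(VxV^*)\leq\nu_s(x)+c,\\
\nu_s(VxyV^*-VxV^*VyV^*)\leq\delta_s(x)+\delta_s(y)+2c.
\end{gather*}
\end{lem}

\begin{proof}
The first two inequalities follow by moving $\pi(a)$ through $V$ and $V^*$. For the third, apply the second to $z=x(1-V^*V)y$. Moving $\pi(a)$ through $x$ or $y$ gives $\norm{\pi(a)z}\leq\delta_s(x)+c$ and $\norm{z\pi(a)}\leq\delta_s(y)+c$.
\end{proof}

\section{Nuclear shape and localization functors}\label{sec:main}

\subsection{Balanced homomorphisms and the main theorem}

For a $C^*$-algebra $E$, let $E\langle U\rangle$ be the universal unital $C^*$-algebra generated by $E$ and a unitary $U$. It is the unital free product of the unitization $E^+$ with $C(\mathbb T)$, so its formation commutes with inductive limits. We regard $U$ as a multiplier of $\K(E\langle U\rangle)$ and of $\fA\K(E\langle U\rangle)$.

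\begin{defn}
A $*$-homomorphism $\Theta\colon A\to\fA\K E$ is \emph{balanced} if
\[
\Theta(xy)\,U\,\Theta(z)=\Theta(x)\,U\,\Theta(yz)\quad\text{in }\fA\K(E\langle U\rangle)\qquad(x,y,z\in A).
\]
For a $*$-homomorphism $\theta\colon A\to\K E$, put $b_\theta(x,y)=\norm{\theta(xy)U\theta(x)-\theta(x)U\theta(yx)}$.
\end{defn}

Let $\rho$ be a representation of $E$ on a Hilbert space $\cH'$, and let $\vartheta=(\id\otimes\rho)\circ\theta$ be the resulting representation of $A$ on $H\otimes\cH'$. The unit ball of $B(\cH')$ is the closed convex hull of the unitaries. Hence
\begin{equation}\label{eq:defect}
\norm{\vartheta(xy)(1\otimes T)\vartheta(x)-\vartheta(x)(1\otimes T)\vartheta(yx)}\leq b_\theta(x,y)\norm T\qquad(T\in B(\cH')).
\end{equation}

\begin{thm}\label{thm:main}
For a separable $C^*$-algebra $D$, the following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $\fO_D$ has a right asymptotic adjoint;
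\item[\textup{(ii)}] $\alpha\iota D\colon D\to\fA\K D$ is $\fA\K$-homotopic to a balanced $*$-homomorphism;
\item[\textup{(iii)}] $\K D$ is shape equivalent to a separable nuclear $C^*$-algebra;
\item[\textup{(iv)}] $\K D$ is a retract in $\hAsy$ of a separable nuclear $C^*$-algebra.
\end{enumerate}
In this case $\fO_{\K D}\asadj\fL$ and $\fO_D\asadj\fL\K$ for a localization functor $\fL$ of the nuclear algebra in \textup{(iii)}.
\end{thm}

We first treat nuclear algebras. The proof of the theorem is completed in Section~\ref{sec:proof}.

\subsection{Nuclear algebras}\label{sec:nuc}

Call $\pi$ \emph{standard} if $\pi(N)e_0=0$ and the restriction of $\pi$ to $e_0^\perp$ is an infinite multiple of a faithful representation. In this subsection $N$ is separable and nuclear, $\pi$ is standard, and the gauge is arbitrary. We regard $H\otimes N$ as a Hilbert $N$-module. The next lemma is an elementary form of Kasparov's absorption theorem~\cite{Kas}.

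\begin{lem}\label{lem:vectors}
There are an orthonormal sequence $(\xi_i)$ in $e_0^\perp$ and a continuous path $v_s=\sum_i\xi_i\otimes v_{s,i}$ in the unit ball of $H\otimes N$, involving finitely many $\xi_i$ on each bounded interval, such that
\[
c_s:=\max_{a\in\cF_s}\max\bigl(\norm{\pi(a)v_s-v_sa},\ \norm{a-a\langle v_s,v_s\rangle}\bigr)\longrightarrow0.
\]
\end{lem}

\begin{proof}
Write $e_0^\perp=\bigoplus_{n\geq0}H_n$, where each $H_n$ carries an infinite multiple of the faithful representation. Fix $n$ and put $\epsilon=2^{-n}$. By nuclearity there are completely positive contractions $\phi\colon N\to M_k$ and $\psi\colon M_k\to N$ such that $\norm{\psi\phi(x)-x}<\epsilon$ for $x=a$ and $x=a^*a$, where $a\in\cF_n$.

Apply Glimm's lemma \cite[Proposition~1.7.1]{BO} to the unitization of $N$. After a small perturbation of $\phi$, we may then assume that $\phi=V^*\pi(\cdot)V$ for a contraction $V\colon\CC^k\to H_n$. Taking a square root of the Choi matrix of $\psi$, write $\psi(x)=\sum_{l=1}^k\langle y_l,xy_l\rangle$ with $y_l\in\CC^k\otimes N$. Identify the representations on $H_n^{\oplus k}$ and $H_n$, and let $w_n=\bigoplus_l(V\otimes1)y_l$. This is a finite sum of elementary tensors in $H_n\otimes N$. It satisfies $\norm{w_n}\leq1$ and $\langle w_n,\pi(x)w_n\rangle=\psi\phi(x)$.

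For $a\in\cF_n$ and $z=\pi(a)w_n-w_na$, we have
\[
0\leq\langle z,z\rangle\leq\psi\phi(a^*a)-\psi\phi(a^*)a-a^*\psi\phi(a)+a^*a.
\]
Thus $\norm z\leq\sqrt{3\epsilon}$, and consequently $\norm{a-\langle w_n,w_n\rangle a}\leq\epsilon+\sqrt{3\epsilon}$. Since $\cF_n$ is self-adjoint and the $H_n$ are orthogonal, the path $v_{n+\lambda}=\sqrt{1-\lambda}\,w_n+\sqrt\lambda\,w_{n+1}$, $\lambda\in[0,1]$, has the required properties.
\end{proof}

The elements $P_s=v_sv_s^*\in\K N$ satisfy $\delta_s(P_s)\leq2c_s$ and $\nu_s(P_s-P_s^2)\leq2c_s$. We therefore have a projection
\[
p=\cl_sv_sv_s^*\in\fL N.
\]
The next two propositions give the triangle identities, in a form which can later be transported along a shape equivalence.

\begin{prop}\label{prop:first}
The map $Q\to\fA\K N$, $x\mapsto\varepsilon^QN(x\otimes p)$, is $\fA\K$-homotopic to the restriction of $\fA\iota N$ to $Q$.
\end{prop}

\begin{proof}
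Consider the paths $x\in\fT N$ for which
\[
\norm{\pi(x_t)v_t-v_tx_t}\to0\qquad\text{and}\qquad\norm{x_t(1-\langle v_t,v_t\rangle)}\to0.
\]
They form a closed subalgebra containing $\fT_0N$ and the paths which generate $Q$. So these relations hold whenever $\as_tx_t\in Q$, and the map in question is $\as_tx_t\mapsto\as_tv_tx_tv_t^*$.

Put $u_{t,\lambda}=\sqrt{1-\lambda}\,v_t+\sqrt\lambda\,e_0\otimes1\in H\otimes N^+$. Then $1-\langle u_{t,\lambda},u_{t,\lambda}\rangle=(1-\lambda)(1-\langle v_t,v_t\rangle)$. Hence $\as_tx_t\mapsto\as_t(\lambda\mapsto u_{t,\lambda}x_tu_{t,\lambda}^*)$ is a $*$-homomorphism $Q\to\fA\K IN$. It is the required homotopy.
\end{proof}

For a projection $z\in\fL Q$, let $\Phi_z\colon\fL\Rightarrow\fL\fA\K$ be the labeled transformation with components $x\mapsto\fL(\varepsilon^QB)(z\cdot x)$.

\begin{prop}\label{prop:second}
$\Phi_{\fL j(p)}\simeq\fL\alpha\iota$.
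\end{prop}

\begin{proof}
Define $W_s,W\colon H\to H\otimes H$ by
\[
W_s\zeta=\sum_i\xi_i\otimes\pi(v_{s,i})\zeta,\qquad W\zeta=\zeta\otimes e_0 .
\]
Their ranges are orthogonal, and $W_s^*W_s=\pi(\langle v_s,v_s\rangle)$. Hence each operator
$V_{s,\lambda}=\sqrt{1-\lambda}\,W_s+\sqrt\lambda\,W$ satisfies the hypothesis of Lemma~\ref{lem:conj} with $c=c_s$.

Let $T\in\fP B$. For fixed $s$, the path $T_t$ asymptotically commutes with the finitely many nonzero operators $\pi(v_{s,k})^*$. Therefore
\begin{equation}\label{eq:Phi}
\Phi_{\fL j(p)}B(\cl_tT_t)=\cl_s\sum_{i,k}\xi_i\xi_k^*\otimes\as_t\pi(v_{s,i})T_t\pi(v_{s,k})^*=\cl_s\as_tW_sT_tW_s^* .
\end{equation}

We first move the parameter $t$ down to $s$. Put
\[
\Gamma(T)_s(t,\lambda)=W_s\,T_{\max(s,\lambda t)}\,W_s^*.
\]
For fixed $s$ this is a finite matrix over $\fT\K IB$, so it is an element of $\K\fT\K IB$. The norm of such an element is the supremum over $(t,\lambda)$ of the norms in $\K\K B$. It depends continuously on $s$, because $\sup_\tau\norm{T_{\max(s,\tau)}-T_{\max(s',\tau)}}$ is at most the oscillation of $T$ between $s$ and $s'$.

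For $\tau\geq s$ we have $\delta_s(T_\tau)\leq\delta_\tau(T_\tau)$ and $\nu_s(T_\tau)\leq\nu_\tau(T_\tau)$. So Lemma~\ref{lem:conj} applies uniformly in $(t,\lambda)$. It shows that $\Gamma$ maps $\fP B$ into $\fP\fT\K IB$, maps $\fP_0B$ into $\fP_0\fT\K IB$, and is multiplicative modulo the latter ideal. As $\Gamma$ is linear and preserves adjoints, it induces a $*$-homomorphism $\fL B\to\fL\fT\K IB\to\fL\fA\K IB$. At $\lambda=1$ this is~\eqref{eq:Phi}. At $\lambda=0$ it is $\cl_tT_t\mapsto\cl_s\as_tW_sT_sW_s^*$.

Next we rotate $W_s$ to $W$. By Lemma~\ref{lem:conj} again,
\[
\cl_tT_t\mapsto\cl_s\as_t\bigl(\lambda\mapsto V_{s,\lambda}T_sV_{s,\lambda}^*\bigr)
\]
is a $*$-homomorphism $\fL B\to\fL\fA\K IB$. It joins the last map to $\fL\alpha\iota B$, since conjugation by $W$ is $\K\iota B$. Neither homotopy touches the coefficients from $B$, so both are natural and labeled.
\end{proof}

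\begin{cor}\label{cor:nuclear}
Let $N$ be separable and nuclear, and let $\fL$ be the localization functor of any standard representation and any gauge. Then $\fO_N\asadj\fL$, with unit and counit
\[
b\mapsto\cl_sv_sv_s^*\otimes b,\qquad a\otimes\cl_tT_t\mapsto\as_t\pi(a)T_t.
\]
\end{cor}

\begin{proof}
Proposition~\ref{prop:first}, restricted to $j(N)$, is (T1). Proposition~\ref{prop:second} is (T2).
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

We begin with the construction of the adjoint. Composing the counit of Corollary~\ref{cor:nuclear} with an asymptotic morphism would create a second copy of $\fA$. We avoid this by building the asymptotic morphism into the gauge.

\begin{prop}\label{prop:transport}
Let $C$ and $N$ be separable, with $N$ nuclear. Let $f\colon C\to\fA N$ and $g\colon N\to\fA C$ satisfy $\bb g\circ\bb f=\id$. Then there are a localization functor $\fL$ of $N$, a projection $q\in\fL C$ and a labeled $\varepsilon\colon\fO_C\fL\Rightarrow\fA\K$ satisfying \textup{(T1)}. If also $\bb f\circ\bb g=\id$, they can be chosen to satisfy \textup{(T2)} as well.
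\end{prop}

\begin{proof}
\emph{The gauge.} Choose a separable $C^*$-subalgebra $Z\subset\fA IN$ containing $N$ and $f(C)$, embedded as constants in the cylinder variable.

Under the second hypothesis we make $Z$ larger. Since $N$ is separable, $\bb{N,N}_2\to\bb{N,N}$ is injective (see \cite[Chapter~2]{GHT}, or the remark after Theorem~\ref{thm:tech}). So there is a homotopy $h\colon N\to\fA^2IN$ from $\fA f\circ g$ to the inclusion of constants. A countable dense subset of $h(N)$ is represented by countably many continuous paths in $\fA IN$, and we add their values to $Z$. As $\fA$ preserves injections, we then have $h(N)\subset\fA Z$.

Choose contractions $x^{(k)}\in\fT IN$, $k\geq0$, whose classes generate $Z$, including constant paths which generate $N$. Let $\cF_n$ consist of the elements $x^{(k)}_t(\lambda)$ with $k\leq n$, $t\leq n+1$, $\lambda\in[0,1]$, and of their adjoints. This is a gauge with $Z\subset Q^I$. From now on we regard $f$ as a map $C\to Q$, and $h$ as a map $N\to\fA Q^I$. Then
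\begin{equation}\label{eq:ends}
\fA\partial_0\circ h=\fA f\circ g,\qquad\fA\partial_1\circ h=\alpha Q\circ j .
\end{equation}

Take a standard $\pi$, and let $\fL$ and $p$ be as in Section~\ref{sec:nuc}. Put $\varepsilon B(d\otimes x)=\varepsilon^QB(f(d)\otimes x)$. By Theorem~\ref{thm:tech} there is a projection $q\in\fL C$ with
\begin{equation}\label{eq:q}
\fL\alpha C(q)\simeq_{\fL\fA}\fL g(p).
\end{equation}

\emph{Proof of} (T1). For a projection $z\in\fL E$, write $\Theta_z(d)=\varepsilon E(d\otimes z)$. By naturality, $\Theta_{\fL\varphi(z)}=\fA\K\varphi\circ\Theta_z$ for every $*$-homomorphism $\varphi$ defined on $E$. Take for $z$ the projection in $\fL\fA IC$ which witnesses~\eqref{eq:q}, and compose $\Theta_z$ with the map $\fA\K\fA IC\to\fA^2\K IC$ given by the labeling. The resulting homotopy shows that $\bb{\Theta_q}=\bb{\id_{\cK}\otimes g}\circ\bb{\Theta_p}$ in $\hAsy$.

Proposition~\ref{prop:first} gives $\bb{\Theta_p}=\bb{\iota N}\circ\bb f$. Hence
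\[
\bb{\Theta_q}=\bb{\iota C}\circ\bb g\circ\bb f=\bb{\iota C}.
\]
Since $C$ is separable, this equality already holds in $\bb{C,\K C}_1$ \cite[Theorem~2.16]{GHT}. This is (T1).

\emph{Proof of} (T2). The transformation in (T2) is $\Phi_{\fL f(q)}$. By Theorem~\ref{thm:tech}, choose a projection $z\in\fL Q^I$ with $\fL\alpha Q^I(z)\simeq_{\fL\fA}\fL h(p)$, and let $z_k=\fL\partial_k(z)\in\fL Q$. The transformation $x\mapsto\fL(\varepsilon^IB)(z\cdot x)$ is a homotopy from $\Phi_{z_0}$ to $\Phi_{z_1}$. From~\eqref{eq:ends} and~\eqref{eq:q} we get
\begin{align*}
\fL\alpha Q(z_0)&\simeq_{\fL\fA}\fL\fA f(\fL g(p))\simeq_{\fL\fA}\fL\alpha Q(\fL f(q)),\\
\fL\alpha Q(z_1)&\simeq_{\fL\fA}\fL\alpha Q(\fL j(p)).
\end{align*}
Injectivity in Theorem~\ref{thm:tech} yields $z_0\simeq_{\fL}\fL f(q)$ and $z_1\simeq_{\fL}\fL j(p)$. By Lemma~\ref{lem:yoneda}, $\fL$-homotopic projections in $\fL Q$ define homotopic transformations $\Id\Rightarrow\fL\fO_Q$, and hence homotopic transformations $\Phi$. Using Proposition~\ref{prop:second}, we conclude that
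\[
\Phi_{\fL f(q)}\simeq\Phi_{z_0}\simeq\Phi_{z_1}\simeq\Phi_{\fL j(p)}\simeq\fL\alpha\iota.\qedhere
\]
\end{proof}

We turn to the converse.

\begin{lem}\label{lem:balanced}
Let $R$ be any endofunctor, $\varepsilon\colon\fO_DR\Rightarrow\fA\K$ a natural transformation, and $p\in RD$ a projection. Then $\Theta(d)=\varepsilon D(d\otimes p)$ is balanced.
\end{lem}

\begin{proof}
Let $B=D\langle U\rangle$, let $\varphi_1\colon D\to B$ be the inclusion, and let $\varphi_2=U\varphi_1(\cdot)U^*$. Put $p_k=R\varphi_k(p)$. By naturality, $\varepsilon B(d\otimes p_1)=\Theta(d)$ and $\varepsilon B(d\otimes p_2)=U\Theta(d)U^*$. Now apply $\varepsilon B$ to the identity
\[
(xy\otimes p_1)(z\otimes p_2)=(x\otimes p_1)(yz\otimes p_2)
\]
and multiply on the right by $U$.
\end{proof}

\begin{lem}\label{lem:lift}
Suppose that $D$ satisfies \textup{(ii)}, and let $\gamma\colon A\to D$ be semiprojective. Then there are $*$-homomorphisms $\theta_t\colon A\to\K D$, defined for large $t$ and each homotopic to $\iota D\circ\gamma$, such that $b_{\theta_t}(x,y)\to0$ for all $x,y\in A$.
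\end{lem}

\begin{proof}
Let $\Xi\colon D\to\fA I\K D$ be a homotopy from a balanced $\Theta$ to $\alpha\iota D$. Put
\[
Z=\{(d,\omega)\in D\oplus\fT I\K D\mid\omega_t(1)=\iota D(d)\text{ for all }t\},
\]
and let $J_k$ be the ideal of pairs $(0,\omega)\in Z$ with $\omega_t=0$ for $t\geq k$. Then $Z/\overline{\bigcup J_k}$ embeds in $D\oplus\fA I\K D$. Its image contains every pair $(d,\Xi(d))$: a lift $\omega$ of $\Xi(d)$ can be corrected by subtracting $\lambda(\omega_t(1)-\iota D(d))$ from $\omega_t(\lambda)$.

By semiprojectivity, $a\mapsto(\gamma(a),\Xi\gamma(a))$ lifts to some $Z/J_k$. For $t\geq k$, evaluation at $t$ gives a homotopy from a $*$-homomorphism $\theta_t$ to $\iota D\circ\gamma$. Finally $\as_t\theta_t=\Theta\gamma$ is balanced, so $b_{\theta_t}(x,y)\to0$.
\end{proof}

\begin{prop}\label{prop:limit}
Condition \textup{(ii)} implies \textup{(iii)}.
\end{prop}

\begin{proof}
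Write $D=\varinjlim D_n$ as in (S1), with maps $\gamma_{n,m}\colon D_n\to D_m$ and $\gamma_n\colon D_n\to D$.

\textbf{Claim.} Given $n$, a finite set $Y\subset D_n$, an element $e\in D_n$ and $\epsilon>0$, there are $m>n$ and $\theta\colon D_n\to\K D_m$, homotopic to $\iota D_m\circ\gamma_{n,m}$, such that $b_\theta(e,y)<\epsilon$ for $y\in Y$.

Indeed, Lemma~\ref{lem:lift} gives a map $D_{n+2}\to\K D$ which is homotopic to $\iota D\circ\gamma_{n+2}$ and satisfies these strict inequalities on the images of $e$ and $Y$. By (S2) there is a map $D_{n+1}\to\K D_m$ whose composite with $\K\gamma_m$ is homotopic to $\iota D\circ\gamma_{n+1}$ and still satisfies them. Since $\K(D\langle U\rangle)=\varinjlim\K(D_m\langle U\rangle)$, the inequalities hold at stage $m$ once $m$ is increased. Compose with $\gamma_{n,n+1}$ and increase $m$ again, using (S3). This proves the claim.

\emph{Construction of the limit.} We choose inductively indices $1=n_1<n_2<\cdots$ and $*$-homomorphisms $\theta_k\colon D_{n_k}\to\K D_{n_{k+1}}$. They will define a system
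\[
N_k=\cK^{\otimes k}\otimes D_{n_k},\qquad\id\otimes\theta_k\colon N_k\to N_{k+1}.
\]
Once $N_k$ is defined, fix a dense sequence in it. Let $G_k\subset N_k$ be the finite set of images of the first $k$ terms of the sequences fixed in $N_1,\dots,N_k$. Choose $l_k\geq1$ and a finite set $Y_k\subset D_{n_k}$ such that each element of $G_k$ is within $1/k$ of a sum of at most $l_k$ tensors $c\otimes y$ with $\norm c\leq1$ and $y\in Y_k$. Put $\epsilon_k=1/(kl_k)$. Choose a positive contraction $e_k\in D_{n_k}$ with
\[
\norm{e_ky-y}<\epsilon_k,\qquad\norm{ye_k-y}<\epsilon_k\qquad(y\in Y_k).
\]
Let $n_{k+1}$ and $\theta_k$ be given by the claim, applied to $Y_k$, $e_k$ and $\epsilon_k$.

Let $N$ be the limit. If each $\theta_k$ is replaced by the homotopic map $\iota D_{n_{k+1}}\circ\gamma_{n_k,n_{k+1}}$, the limit becomes isomorphic to $\K D$. By (S4), $N$ and $\K D$ are shape equivalent.

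\emph{Nuclearity of $N$.} We use the familiar passage from approximate diagonals to injectivity (cf.~\cite{Co78}). Let $\sigma$ be a nondegenerate representation of $N$ on $\cH$, and let $\sigma_k$ be the induced representation of $N_k$. Fix $k$. The essential subspace of $\sigma_{k+1}$ has the form $H^{\otimes k}\otimes H\otimes\cH'$, and on it $\sigma_{k+1}=\id\otimes\id\otimes\rho$ for a representation $\rho$ of $D_{n_{k+1}}$. Put $\vartheta=(\id\otimes\rho)\circ\theta_k$. Then $\sigma_k(c\otimes y)$ is $c\otimes\vartheta(y)$, extended by zero.

For $T\in B(\cH)$, let $T'\in B(\cH')$ be its compression to $e_0^{\otimes(k+1)}\otimes\cH'$. Define a completely positive contraction $\mathcal E_k$ of $B(\cH)$ by
\[
\mathcal E_k(T)=1_{H^{\otimes k}}\otimes\vartheta(e_k)(1\otimes T')\vartheta(e_k),
\]
again extended by zero. For $y\in Y_k$ we have $\norm{[e_k,y]}<2\epsilon_k$. So~\eqref{eq:defect} gives
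\[
\norm{[\vartheta(y),\vartheta(e_k)(1\otimes T')\vartheta(e_k)]}\leq5\epsilon_k\norm T.
\]
Also $\norm{y-e_k^2y}<2\epsilon_k$. It follows that for $x\in G_k$,
\begin{equation}\label{eq:avg}
\norm{[\sigma_k(x),\mathcal E_k(T)]}\leq\frac7k\norm T,\qquad\norm{(1-\mathcal E_k(1))\sigma_k(x)}\leq\frac3k .
\end{equation}

The images of the sets $G_k$ in $N$ increase and have dense union. Let $\mathcal E$ be a point-ultraweak cluster point of $(\mathcal E_k)$. By the first inequality in~\eqref{eq:avg}, its range lies in $\sigma(N)'$. By the second, $\mathcal E_k(1)\to1$ strongly. If $T\in\sigma(N)'$, then $T$ acts on the essential subspace of $\sigma_{k+1}$ as $1\otimes1\otimes T'$, with $T'$ commuting with $\rho$. Hence $\mathcal E_k(T)=T\mathcal E_k(1)$, and $\mathcal E(T)=T$.

Thus $\mathcal E$ is a conditional expectation onto $\sigma(N)'$. So $\sigma(N)'$ is injective, and so is its commutant. Taking $\sigma$ to be the universal representation, we see that $N^{**}$ is injective. By the theorem of Connes and Choi--Effros~\cite{Co76,CE}, $N$ is nuclear.
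\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (i) implies (ii) by (T1) and Lemma~\ref{lem:balanced}. Condition (ii) implies (iii) by Proposition~\ref{prop:limit}. If (iii) holds, then (S4) and Proposition~\ref{prop:transport} with $C=\K D$ give $\fO_{\K D}\asadj\fL$. Lemma~\ref{lem:stab} then gives $\fO_D\asadj\fL\K$, which proves (i) and the last assertion.

By (S4), (iii) implies (iv). If (iv) holds, the first part of Proposition~\ref{prop:transport} and Lemma~\ref{lem:balanced} show that $\K D$ satisfies (ii). By Proposition~\ref{prop:limit}, $\K\K D\cong\K D$ is shape equivalent to a separable nuclear algebra.
\end{proof}

\subsection{The isomorphism theorem and applications}

\begin{thm}\label{thm:iso}
Let $D$ and $\fL$ be as in Theorem~\ref{thm:main}, or let $D=N$ and $\fL$ be as in Corollary~\ref{cor:nuclear}. For separable $A$ and arbitrary $B$, there is an isomorphism of monoids
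\[
\bb{D\otimes A,\K B}\cong[A,\fL\K,B],
\]
natural in $A$ and $B$.
\end{thm}

\begin{proof}
Replacing $D$ by $\K D$ does not change the left-hand side. By Theorem~\ref{thm:makeev} it is $\colim_n[A,\fL\fA^n\K,B]$. All connecting maps are bijective by Theorem~\ref{thm:tech}.
\end{proof}

\subsubsection*{Locally compact spaces and $K$-homology}

Let $X$ be a nonempty second countable locally compact Hausdorff space, and let $X'\subset X$ be countable and dense. Let $C_0(X)$ act on $\ell^2(X'\times\mathbb N)$ by multiplication and on $\CC e_0$ by zero. Denote by $\fL_X$ the localization functor of this representation and a constant gauge. Corollary~\ref{cor:nuclear} gives
\[
C_0(X,-)\asadj\fL_X .
\]
A closed pair $(X,X_0)$ is covered by passing to $X\setminus X_0$. No metric is involved, and we make no claim that the adjoint is a Roe functor in general. For the scalable pairs of~\cite{Mak2}, Theorem~\ref{thm:makeev} shows that the two adjoints define the same monoids of generalized asymptotic morphisms.

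For separable $A$, $B$ and $k\geq1$, Dadarlat and Loring~\cite{DL} proved that $E_k(A,B)\cong\bb{S^kA,\K B}$. Hence
\[
E_k(C_0(X)\otimes A,B)\cong[A,\fL_{\mathbb R^k\times X}\K,B]\qquad(k\geq1).
\]
For $A=B=\CC$ this describes $K$-homology by classes of projections. It applies to all compact metrizable spaces, including the infinite-dimensional ones, which the metric cones of~\cite{Mak2} do not reach.

\subsubsection*{Suspensions}

\begin{cor}\label{cor:susp}
For separable $D$, the functor $\fO_{SD}$ has a right asymptotic adjoint if and only if $D$ is $E$-equivalent to a separable nuclear $C^*$-algebra.
\end{cor}

\begin{proof}
An $E$-equivalence between $D$ and a nuclear algebra $N$ is an isomorphism $S\K D\cong S\K N$ in $\hAsy$. Conversely, if $\K SD\cong N$ in $\hAsy$, then $D$ is $E$-equivalent to $SN$ by Bott periodicity. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
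Let $\Gamma$ be a cocompact lattice in $Sp(n,1)$, $n\geq2$, and let $D=C^*_r(\Gamma)$. Write $J(B)$ for the kernel of $B\otimes D\to B\otimes_{\min}D$. Since $D$ is exact, $J$ preserves short exact sequences. Thus $K_*(J(-))$ is half-exact, stable and homotopy invariant, and so it factors through $E$-theory. It vanishes on nuclear algebras, whereas $K_*(J(D))\neq0$ by Skandalis \cite[Section~4]{Sk}. Therefore no $S^kD$, $k\geq0$, is $E$-equivalent to a nuclear algebra, and none of the functors $\fO_{S^kD}$ has a right asymptotic adjoint.
\end{example}

\subsubsection*{Free groups}

The next example shows that the obstruction need not be visible in $E$-theory. The degree argument in its proof is of the kind used by Gerstenhaber and Rothaus~\cite{GR}.

\begin{prop}
Let $D=C^*(F_n)$ be the full $C^*$-algebra of the free group of rank $n$, where $2\leq n<\infty$. Then $\fO_{SD}$ has a right asymptotic adjoint, but $\fO_D$ does not.
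\end{prop}

\begin{proof}
The algebra $D$ is $KK$-equivalent to the algebra of continuous functions on a wedge of $n$ circles~\cite{Cu}. Corollary~\ref{cor:susp} gives the first assertion.

The group $SL_3(\mathbb Z)$ is generated by two elements, has property~(T), and has irreducible unitary representations of arbitrarily large finite dimension. Fix $n$ generators. There is $\kappa>0$ such that, in any unitary representation, a vector moved by at most $c$ by each generator is within $c/\kappa$ of its projection onto the invariant vectors. Put $\epsilon=\kappa^2/4$.

Suppose that $\fO_D$ has a right asymptotic adjoint. Let $u_1,\dots,u_n$ be the generators of $D$. The identity of $D$ is semiprojective. By Theorem~\ref{thm:main} and Lemma~\ref{lem:lift}, there is $\theta\colon D\to\K D$, homotopic to $\iota D$, with $b_\theta(1,u_i)<\epsilon$ for all $i$. Along the homotopy, the image of $1$ is a path of projections, and this path is implemented by a path of unitaries. Hence $\theta=w\beta(\cdot)w^*$, where $w\in H\otimes D$ satisfies $\langle w,w\rangle=1$ and $\beta$ is a unital endomorphism homotopic to the identity. Let $w_1,w_2,\ldots\in D$ be the coordinates of $w$ in an orthonormal basis. Choose $l$ with $\sum_{m\leq l}w_m^*w_m\geq1/2$.

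Let $g_1,\dots,g_n\in U(k)$ be the images of the generators of $SL_3(\mathbb Z)$ in an irreducible representation. Unital $*$-homomorphisms $\rho\colon D\to M_k$ form the closed manifold $U(k)^n$. Its self-map $\rho\mapsto\rho\beta$ is homotopic to the identity, and hence surjective. Choose $\rho$ with $\rho\beta(u_i)=g_i$.

Let $M_k$ act by left multiplication on $\cH=L^2(M_k,\operatorname{tr})$, where $\operatorname{tr}$ is the normalized trace, and let $\Omega=1\in\cH$. Put $\mathcal E(T)=\sum_m\rho(w_m)^*T\rho(w_m)$. By~\eqref{eq:defect}, $\norm{[g_i,\mathcal E(T)]}\leq\epsilon\norm T$. Let $\varrho$ be the density operator of the state $T\mapsto\langle\Omega,\mathcal E(T)\Omega\rangle$. Right multiplication $g_i'$ by $g_i$ commutes with $\rho(D)$, and $g_i'\Omega=g_i\Omega$. It follows that $\norm{g_i'\varrho g_i'^*-\varrho}_1\leq\epsilon$. The Powers--St{\o}rmer inequality gives $\norm{g_i'\varrho^{1/2}g_i'^*-\varrho^{1/2}}_2\leq\kappa/2$.

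By the choice of $\kappa$, there is an operator $\xi$ commuting with all $g_i'$ such that $\norm\xi_2\leq1$ and $\norm{\varrho^{1/2}-\xi}_2\leq1/2$. By irreducibility $\xi$ is a left multiplication operator, so $\norm\xi\leq k^{-1/2}$. Let $P$ be the projection onto the span of $\rho(w_1)\Omega,\dots,\rho(w_l)\Omega$. Then
\[
2^{-1/2}\leq\norm{P\varrho^{1/2}}_2\leq\tfrac12+\norm{P\xi}_2\leq\tfrac12+\sqrt{l/k}.
\]
Since $l$ does not depend on $k$, this is a contradiction for large $k$.
\end{proof}

\section{Technical theorem}\label{sec:tech}

In this section $\fL$ is the localization functor of an arbitrary representation and gauge.

\begin{thm}\label{thm:tech}
Let $G$ be a good endofunctor and let $A$ be separable. For every $B$, the transformation $\fL\alpha G$ induces a bijection
\[
[A,\fL G,B]\to[A,\fL\fA G,B].
\]
\end{thm}

If $N=\CC$, the gauge is $\{1\}$ and $\pi(1)$ has rank one, then $\fL=\fA$. In that case the theorem says that $\bb{A,B}_n\to\bb{A,B}_{n+1}$ is bijective for $n\geq1$. This is the result of \cite[Chapter~2]{GHT}, and we follow the method used there. For Roe functors, compare \cite[Section~4]{Mak2}.

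\subsection{Reparametrizations}

Let $E$ be a $C^*$-algebra. We write elements of $\fT\K\fT E$ as functions $m(s,t)$ with values in $\K E$. The map $\fT\K\fT E\to\fT\K\fA E$, $m\mapsto\overline m$, is surjective, since $\K$ and $\fT$ preserve surjections. For a continuous $r\colon[0,\infty)\to[0,\infty)$, define closed subspaces
\[
\cP^rE=\Bigl\{m\Bigm|\lim_{s\to\infty}\sup_{t\geq r(s)}\delta_s(m(s,t))=0\Bigr\},\qquad
\cP_0^rE=\Bigl\{m\Bigm|\lim_{s\to\infty}\sup_{t\geq r(s)}\nu_s(m(s,t))=0\Bigr\}.
\]
They can only grow when $r$ is replaced by an eventually larger function. Any countable family of such functions is eventually dominated by a single one.

\begin{lem}\label{lem:unif}
If $\overline m\in\fP\fA E$, then $m\in\cP^rE$ for some $r$. If $\overline m\in\fP_0\fA E$, then $m\in\cP_0^rE$ for some $r$.
\end{lem}

\begin{proof}
For each $n$, the set
\[
C_n=\{[\pi(a),m(s,\cdot)]\mid a\in\cF_n,\ s\in[n,n+1]\}\subset\K\fT E
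\]
is compact. As $\tau\to\infty$, the continuous functions $x\mapsto\sup_{t\geq\tau}\norm{x(t)}$ decrease to the continuous function $x\mapsto\limsup_t\norm{x(t)}$. The latter is at most the norm of the image $\overline x\in\K\fA E$. By Dini's theorem, there is $\tau_n$ such that $\sup_{t\geq\tau_n}\norm{x(t)}\leq\norm{\overline x}+2^{-n}$ on $C_n$. Any $r$ with $r\geq\tau_n$ on $[n,n+1]$ proves the first assertion. For the second, use $\pi(a)m(s,\cdot)$ and $m(s,\cdot)\pi(a)$ in place of the commutators.
\end{proof}

\begin{lem}\label{lem:diag}
Let $A$ be separable and let $\varphi\colon A\to\fL\fA E$ be a $*$-homomorphism.
\begin{enumerate}
\item[\textup{(i)}] There is a $*$-homomorphism $\psi\colon A\to\fL E$ with $\fL\alpha E\circ\psi\simeq_{\fL\fA}\varphi$.
\item[\textup{(ii)}] Suppose that $\chi_k\colon E\to E_k$ and $\psi_k\colon A\to\fL E_k$, $k=0,1$, are $*$-homomorphisms with $\fL\fA\chi_k\circ\varphi=\fL\alpha E_k\circ\psi_k$. Then $\psi$ can be chosen so that $\fL\chi_k\circ\psi=\psi_k$.
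\end{enumerate}
\end{lem}

\begin{proof}
Consider the $C^*$-algebra of pairs $(a,m)\in A\oplus\fT\K\fT E$ such that $\overline m$ lies in $\fP\fA E$ and represents $\varphi(a)$. Choose a separable $C^*$-subalgebra $\widetilde A$ which maps onto $A$. Apply Lemma~\ref{lem:unif} to countable dense subsets of $\widetilde A$ and of the kernel of $\widetilde A\to A$. We obtain one function $r$ such that $m\in\cP^rE$ for all $(a,m)\in\widetilde A$, and $m\in\cP_0^rE$ whenever $(0,m)\in\widetilde A$. Hence
\[
\psi(a)=\cl_sm(s,r(s)),\qquad(a,m)\in\widetilde A,
\]
is a well-defined $*$-homomorphism.

For $\tau\geq0$, let $\sigma_\tau\colon\fT E\to\fT IE$ be the $*$-homomorphism given by $\sigma_\tau(x)(t,\lambda)=x(\max(\tau,\lambda t))$. It is point-norm continuous in $\tau$. So $s\mapsto\K\sigma_{r(s)}(m(s,\cdot))$ is an element of $\fT\K\fT IE$. Its value at $s$ involves only the elements $m(s,t)$ with $t\geq r(s)$. By the choice of $r$, the formula
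\[
a\mapsto\cl_s\as_t\bigl(\lambda\mapsto m(s,\max(r(s),\lambda t))\bigr)
\]
therefore defines a $*$-homomorphism $A\to\fL\fA IE$. It equals $\fL\alpha E\circ\psi$ at $\lambda=0$ and $\varphi$ at $\lambda=1$. This proves (i).

For (ii), let $(a,m)$ run over a countable dense subset of $\widetilde A$, and let $T\in\fP E_k$ represent $\psi_k(a)$. By hypothesis, the function $(s,t)\mapsto\K\chi_k(m(s,t))-T_s$ has its image in $\fP_0\fA E_k$. By Lemma~\ref{lem:unif} we may enlarge $r$ so that all these functions lie in $\cP_0^rE_k$. Then $\fL\chi_k\circ\psi=\psi_k$ on a dense subset of $A$, and hence everywhere.
\end{proof}

\subsection{Proof of the technical theorem}

For surjectivity, apply Lemma~\ref{lem:diag}(i) with $E=GB$, and push the homotopy forward along $IGB\to GIB$.

For injectivity, let $\psi_0,\psi_1\colon A\to\fL GB$ be $*$-homomorphisms, and let $\varphi\colon A\to\fL\fA GIB$ be a homotopy between $\fL\alpha GB\circ\psi_0$ and $\fL\alpha GB\circ\psi_1$. Apply Lemma~\ref{lem:diag}(ii) with $E=GIB$ and $\chi_k=G\ev_kB$. The resulting map $\psi\colon A\to\fL GIB$ is an $\fL G$-homotopy from $\psi_0$ to $\psi_1$.\qed

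\end{document}
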